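\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{cleveref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sinc}{\mathrm{sinc}}

\title{Arbitrarily long polynomial stability and sharp error growth\\ for twisted Schr\"{o}dinger lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

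\begin{document}
\maketitle

\begin{abstract}
We show that the twisted discrete nonlinear Schr\"{o}dinger equation with mesh size $h$ follows the infinite-dimensional invariant tori of its continuum limit for arbitrarily long polynomial times. Given $N$, for almost every datum in $H^s$ with $s\geq C_0N$, the lattice solution stays within $O(h^2)$ of a linear flow on the Birkhoff torus of the datum up to time $h^{-N}$. Defocusing data may have any size, focusing data have small mass, and the twist is constant or analytic and periodic in time. As a consequence, the continuum-limit error has exact order $h^2|t|$, and the continuum limit holds precisely for times $o(h^{-2})$. The main step is a Diophantine estimate for the full frequency vector of the cubic NLS at almost every potential, with an exponent independent of the regularity and without external parameters. We combine it with a Lindstedt expansion on the infinite torus and an adiabatic decoupling of the high lattice modes.
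\end{abstract}

\section{Introduction}

We ask for how long a non-integrable lattice retains the integrable dynamics of its continuum limit. The limit considered here is the magnetic nonlinear Schr\"{o}dinger equation (NLS)
\begin{equation}\label{nls}
i\partial_tu=-(\partial_x-ia(t))^2u+\mu|u|^2u,\qquad u(0)=u_0,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
where $\mu\in\{\pm1\}$. The twist $a:\R\to\R$ is real-analytic and periodic, and may be constant or zero. The lattice is
\begin{equation}\label{dnls}
i\partial_tu_h=-\Delta_{h,a(t)}u_h+\mu|u_h|^2u_h,\qquad u_h(0)=\Pi_hu_0,
\end{equation}
posed on $\T_h=h\Z/2\pi\Z$ with $h=\pi/M$, $M\in\mathbb{N}$, where $\Pi_h$ takes cell averages and
\begin{equation*}
\Delta_{h,a}f(x)=h^{-2}\bigl(e^{-iha}f(x+h)-2f(x)+e^{iha}f(x-h)\bigr).
\end{equation*}
The error is $e_h=\mathcal{S}_hu_h-u$, with $\mathcal{S}_h$ the trigonometric interpolation.

The isometry $\mathcal{G}_a(t)f=\exp(i\int_0^ta^2)f(\cdot-2\int_0^ta)$ maps solutions of \eqref{nls} to solutions with $a=0$. The latter are linearized by the Birkhoff map $\B$ on a set $\OO$, which is all of $L^2$ if $\mu=1$ and a small ball about zero in $L^2$ if $\mu=-1$ (see \Cref{framework}). Thus
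\begin{equation}\label{exact}
u(t)=\mathcal{G}_a(t)^{-1}\B^{-1}(e^{-i\omega t}z),\qquad z=\B(u_0),\qquad e^{-i\omega t}z=(e^{-i\omega_nt}z_n)_{n\in\Z}.
\end{equation}

We say that a property holds for \emph{almost every} $u_0\in\OO\cap H^s$ if it holds almost surely on the event $\{u_0\in\OO\}$ for
\begin{equation}\label{random}
u_0=f+\sum_{n\in\Z}\jb{n}^{-s-1}g_ne^{inx},
\end{equation}
whenever $f\in H^s$ and the $g_n$ are i.i.d.\ complex random variables with bounded density and finite variance. This covers Gaussian data. Taking $g_n$ uniform on a disc shows that the property is also prevalent in the sense of \cite{HSY}.

\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. Let $N\geq1$ and $s\geq C_0N$ be integers. For almost every $u_0\in\OO\cap H^s$ there exist $C,h_0>0$ and real sequences $\omega^h=(\omega^h_n)_{n\in\Z}$ such that, for $h\leq h_0$,
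\begin{align}
\bigl\|\mathcal{S}_hu_h(t)-\mathcal{G}_a(t)^{-1}\B^{-1}(e^{-i\omega^ht}z)\bigr\|_{H^N}&\leq Ch^2, &&|t|\leq h^{-N},\label{main1}\\
\|e_h(t)\|_{H^N}&\leq Ch^2\jb{t}, &&t\in\R,\label{main2}\\
\|e_h(t)\|_{L^2}&\geq C^{-1}h^2|t|, &&C\leq|t|\leq C^{-1}h^{-2}.\label{main3}
\end{align}
\end{theorem}

By \eqref{main2} and \eqref{main3}, the error tends to zero uniformly on $[-T_h,T_h]$ if and only if $T_h=o(h^{-2})$. By \eqref{main1}, only the phases are lost after that time. In particular, the Sobolev norm and all NLS actions $I_n=|\B(\cdot)_n|^2$ satisfy
\begin{equation*}
\|\mathcal{S}_hu_h(t)\|_{H^N}\lesssim1,\qquad
\sum_{n}\jb{n}^{2N}\bigl|I_n(\mathcal{S}_hu_h(t))-I_n(u_0)\bigr|\lesssim h^2,\qquad|t|\leq h^{-N}.
\end{equation*}
We have not optimized $C_0$; the proof allows $C_0=10^6$.

Continuum limits on bounded time intervals were obtained in \cite{KLS,HY}, and mesh-uniform polynomial bounds on discrete Sobolev norms in \cite{Bernier}. Our starting point is the work of Choi \cite{Choi}, who used Birkhoff coordinates to prove $\|e_h(t)\|_{H^\rho}\lesssim h^{\min\{2,(s-\rho)/2\}}\jb{t}^p$ for defocusing and small-mass focusing data; see \cite{FW} for a related analysis of Strang splitting. The exponents $p$ of \cite{Choi} give convergence at best for $|t|\ll h^{-4/13}$, and that paper asks whether higher-order mesh-uniform normal forms can improve the temporal bounds. \Cref{main} gives the optimal bound for typical data and describes the lattice long after the continuum limit has failed. It does not contain the result of \cite{Choi}, which covers every datum, every $s>0$ and every bounded twist.

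Stability over arbitrarily long polynomial times is well understood for \emph{small} solutions, with external parameters \cite{BG} or for typical data \cite{Bourgain00,BFG,BeG}. For discretizations it is known near zero \cite{GL,FGP} and near plane waves \cite{FGL}. At large amplitude, KAM theory provides special quasi-periodic solutions of perturbed equations \cite{BKM}, and there are stability results near finite-gap tori of KdV \cite{KMo,Huang} and of the Benjamin--Ono equation \cite{BaGe}. In our setting the datum is fixed and large, every spectral gap is open, and the perturbation $h^2\partial_x^4+\cdots$ has higher order than the equation. We are not aware of an earlier result on such time scales under these conditions. The finite-dimensional model for \Cref{main} is the linear error growth of symplectic integrators on Diophantine tori \cite[Chapter X]{HLW}.

The main difficulty is to control small divisors when the only parameter is the datum and the frequencies are not explicit. A mode $n$ can move the frequencies only by about $|n|^{-2s}$, which is too weak for a resonance among a few high modes. For such resonances we expand $\omega_n$ in powers of $1/n$ and show that the coefficients are functionally independent. A Vandermonde argument, in the spirit of \cite{BeG}, then applies. All other resonances are handled by the Fredholm property of the action-to-frequency map. The outcome is a Diophantine condition with a product weight, of the type used in \cite{Poschel,Bourgain05}, whose exponent does not depend on $s$.

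This condition allows about $s$ steps of a Lindstedt expansion, which yield an approximate solution and approximate solutions of its linearization. Symplectic pairing with the latter controls the low modes of the error. The high modes, where the lattice is not close to NLS, are decoupled by a superadiabatic construction following Nenciu \cite{Nenciu}. No non-resonance condition on the lattice dispersion is needed, so no mesh sizes are excluded.

\Cref{framework} collects the properties of the Birkhoff map. \Cref{divisors} proves the Diophantine estimate, \Cref{lindstedt} constructs the approximate tori, and \Cref{high} treats the high lattice modes. The upper bounds are proved in \Cref{proofmain} and the lower bound in \Cref{sharp}.

\section{Analytic framework}\label{framework}

Both $\T$ and $\T_h$ carry the uniform probability measure, and $\jb{\cdot,\cdot}$ is the corresponding inner product. We write $\mathcal{F}f=\widehat f$, $\D=-i\partial_x$ and
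\begin{equation*}
\|z\|_{\hh^s}^2=\sum_n\jb{n}^{2s}|z_n|^2,\qquad\|f\|_{H^s}=\|\widehat f\|_{\hh^s}.
\end{equation*}
Lattice frequencies lie in $\T_h^*=\{-M,\dots,M-1\}$ and are added modulo $2M$. The projections $P_{\leq K}$ and $P_{>K}$ retain $|k|\leq K$ and $|k|>K$. The real Fr\'echet derivative is denoted by $D$.

The function $\Pi_hf$ is the restriction of $\sinc(h\D/2)f$ to $\T_h$. The operator $-\Delta_{h,a(t)}$ also acts on functions on $\T$, commutes with restriction to $\T_h$, and has symbol
\begin{equation*}
\varpi_h(k,t)=\frac{4}{h^2}\sin^2\frac{h(k-a(t))}{2}.
\end{equation*}
We use the usual aliasing bound
\begin{equation}\label{alias}
\|\mathcal{S}_h(f|_{\T_h})-f\|_{H^\rho}\lesssim h^{\sigma-\rho}\|f\|_{H^\sigma},\qquad0\leq\rho\leq\sigma,\quad\sigma>\tfrac12.
\end{equation}

\subsection{Birkhoff coordinates}

Here NLS means \eqref{nls} with $a=0$, whose Hamiltonian is $H=\|\D u\|_{L^2}^2+\frac\mu2\|u\|_{L^4}^4$. The next lemma restates known results in our normalization. Items (i) and (iii) are from \cite{GK} for $\mu=1$ and \cite{KLTZ} for $\mu=-1$, with the trace formulas as recalled in \cite{KM}. Item (ii) is from \cite{KST}. See also \cite[Lemma 4.1]{Choi}.

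\begin{lemma}\label{birkhoff}
There is a map $\B:\OO\to\hh^0$, $u\mapsto z$, with actions $I_n=|z_n|^2$, such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For each integer $j\geq0$, $\B$ is a real-analytic diffeomorphism of $\OO\cap H^j$ onto an open subset of $\hh^j$ that is invariant under coordinatewise rotations. It preserves the symplectic form $\Im\jb{\cdot,\cdot}$, and $\B(0)=0$, $D\B[0]=\mathcal{F}$.
\item For each integer $j\geq1$, $\B-\mathcal{F}:\OO\cap H^j\to\hh^{j+1}$ is real-analytic.
\item On $\OO\cap H^1$ we have $\|u\|_{L^2}^2=\sum I_n$ and $\jb{\D u,u}=\sum nI_n$, and $H$ is a function of $I$. The NLS flow is $z\mapsto e^{-i\omega t}z$ with $\omega_n=\partial_{I_n}H$.
\end{enumerate}
\end{lemma}

Mass and momentum generate phase rotations and translations, so
\begin{equation}\label{equiv}
\B\bigl(e^{i\alpha}u(\cdot+x)\bigr)_n=e^{i(\alpha+nx)}\B(u)_n.
\end{equation}
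The torus $\{e^{i\theta}z\}$ of a point $z\in\hh^j$ is compact in $\hh^j$. Hence the maps above and their derivatives are bounded on a neighborhood of it.

Let $u(t)\in\OO\cap H^3$ solve NLS, let $z(t)=\B(u(t))$, and let $Y\in C_tH^3\cap C^1_tH^1$. Differentiating the conjugacy between the two vector fields shows that $y=D\B[u]Y$ satisfies
\begin{equation}\label{conj}
\begin{gathered}
-i\partial_ty_n+\omega_ny_n+z_nD\omega_n[z]y=-i\bigl(D\B[u](i\Xi)\bigr)_n,\\
\Xi:=-i\partial_tY+\D^2Y+\mu(2|u|^2Y+u^2\overline Y).
\end{gathered}
\end{equation}

The following lemma goes back to Korotyaev \cite{Korotyaev} and Molnar \cite{Molnar}. We derive the form that we need from the estimates in \cite{KM}.

\begin{lemma}\label{twist}
For $u\in\OO\cap H^1$,
\begin{equation*}
H=\sum_nn^2I_n+\mu\Bigl(\sum_nI_n\Bigr)^2-\frac\mu2\sum_nI_n^2+\mathscr{K}(I),
\end{equation*}
where $\mathscr{K}$ extends analytically to a neighborhood of $I$ in $\ell^{5/2}$. Consequently, $z\mapsto(\omega_n-n^2)_n$ is real-analytic from $\hh^1$ to $\ell^\infty$. Moreover, $\mathsf{C}=D^2\mathscr{K}[I]$ is a compact operator on $\ell^2$ that depends analytically on $u$ and vanishes at $u=0$.
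\end{lemma}

\begin{proof}
In this proof only, we use the normalization of \cite{KM}: period one, mass $H_1$ and Hamiltonian $H_3=\int|u_x|^2+|u|^4$. We need the following facts from \cite[Sections 1--3]{KM}. The Birkhoff map extends to an analytic local diffeomorphism from $\mathcal{F}\ell^5$ to $\ell^5$. For potentials in a complex neighborhood, let $\lambda_n^\pm$ be the periodic Zakharov--Shabat eigenvalues, $\gamma_n=\lambda_n^+-\lambda_n^-$, and $\varrho_n(\lambda)=\sqrt{(\lambda_n^+-\lambda)(\lambda_n^--\lambda)}$. There are abelian integrals $F_n=F_0+in\pi$, analytic in the potential and in $\lambda$ off the gaps, such that $F_n(\lambda_n^\pm)=0$, $F_n^2$ is analytic across the $n$-th gap, and
\begin{equation*}
I_n=-\frac1\pi\oint_{\Gamma_n}F_n\,d\lambda,\qquad F_n'=-i\,\frac{\dot\lambda_n-\lambda}{\varrho_n}\,\chi_n.
\end{equation*}
Here $\Gamma_n$ encircles the $n$-th gap. Writing $\ell^5_n$ for a sequence that is locally uniformly bounded in $\ell^5$, one has $\gamma_n=\ell_n^5$, $\dot\lambda_n=\frac12(\lambda_n^++\lambda_n^-)+\gamma_n^2\ell_n^5$, and $\chi_n=1+\ell_n^5$ uniformly on the gap. For finite-gap potentials, $F_0=-i\lambda+i\sum_{j\geq1}H_j(2\lambda)^{-j}$ near infinity.

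The residue of $F_0^3$ at infinity gives
\begin{equation*}
H_3=\sum_n(2n\pi)^2I_n+2H_1^2-\sum_nI_n^2+\mathscr{K},\qquad
\mathscr{K}=\sum_n\Bigl(\frac{4}{3\pi}\oint_{\Gamma_n}F_n^3\,d\lambda+I_n^2\Bigr).
\end{equation*}
On the two sides of the gap, $F_n=i\varrho_n+\gamma_n\ell_n^5$. Shrinking $\Gamma_n$ to the gap yields $I_n=\frac14\gamma_n^2(1+\ell_n^5)$ and $\oint F_n^3=-\frac{3\pi}{64}\gamma_n^4(1+\ell_n^5)$. The terms of $\mathscr{K}$ are therefore $\gamma_n^4\ell_n^5$, which is locally uniformly bounded in $\ell^1$. Hence $\mathscr{K}$ is analytic in $z\in\ell^5$, and the identity extends to $H^1$ by density. Being rotation invariant, $\mathscr{K}$ is an analytic function of the products $z_n\overline z_n$, that is, of $I\in\ell^{5/2}$. The focusing case is the restriction of the same analytic identity to small negative actions.

The Hessian maps $\ell^{5/2}$ boundedly to $\ell^{5/3}$, so it is compact by Pitt's theorem, and hence compact on $\ell^2$. It vanishes at zero because the explicit terms are the quartic normal form of NLS \cite{KP,Korotyaev}.
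\end{proof}

\subsection{The non-resonance condition}

Write $a(t)=A(-\omega_*t)$, with $A$ analytic on $\T$ and $\omega_*>0$. We treat time as one more angle and work on $\Theta=\T^{\Z\cup\{*\}}$ with its Haar measure. Multi-indices $\kk$ are finitely supported integer sequences on $\Z\cup\{*\}$, the unit vectors are $\ee_n$, and
\begin{equation*}
\mathfrak{m}(\kk)=\sum_{n\in\Z}k_n,\qquad\mathfrak{p}(\kk)=\sum_{n\in\Z}nk_n,\qquad\omega\cdot\kk=\omega_*k_*+\sum_{n\in\Z}\omega_nk_n.
\end{equation*}
For an integer $m\geq2$, define the weight
\begin{equation*}
W(\kk)=W_m(\kk)=\Bigl(1+\frac1m\Bigr)^{|k_*|+\sum_{|n|\leq m}|k_n|}\prod_{|n|>m}|n|^{|k_n|}.
\end{equation*}
It is submultiplicative, and
\begin{equation}\label{weight}
\sum_\kk W(\kk)^{-2}<\infty,\qquad|k_*|+\sum_{n\in\Z}\jb{n}^\alpha|k_n|\lesssim_{m,\alpha}W(\kk)^\alpha\quad(\alpha\geq1).
\end{equation}
The first sum factors into a convergent product. The second bound holds because a sum of numbers that are at least $2$ does not exceed their product.

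Set $\tau=106$. We call $u_0\in\OO\cap H^s$ \emph{non-resonant} if
\begin{gather}
|z_n|\gtrsim\jb{n}^{-s-2},\qquad n\in\Z,\label{NR1}\\
|\omega\cdot\kk|\gtrsim_mW_m(\kk)^{-\tau},\qquad m\geq2,\quad\kk\neq0,\quad\mathfrak{m}(\kk)=0.\label{NR2}
\end{gather}

\section{Frequency asymptotics and small divisors}\label{divisors}

This section proves that the non-resonance condition is typical. Throughout, $s\geq100$ is an integer and $q=\lfloor s/10\rfloor$.

\begin{proposition}\label{typical}
Almost every $u_0\in\OO\cap H^s$ is non-resonant.
\end{proposition}

\subsection{Expansion of the frequencies}

Along a solution $u$ of NLS, put $V=2\mu|u|^2$ and $Q=\mu u^2$. The complexified linearized equation is
\begin{equation}\label{linsys}
i\partial_t\alpha=\D^2\alpha+V\alpha+Q\beta,\qquad-i\partial_t\beta=\D^2\beta+V\beta+\overline Q\alpha.
\end{equation}
Real solutions are the pairs $(Y,\overline Y)$. Real-linear expressions in $Y$, and the identity \eqref{conj}, extend complex-linearly to all pairs.

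\begin{lemma}\label{wkb}
Let $J=4q+2$. There are real-analytic functions $\Omega_j:\OO\cap H^s\to\R$, depending only on the actions, such that $\Omega_1=0$ and
\begin{equation*}
\omega_n=n^2+\sum_{j=0}^{J-1}\Omega_jn^{-j}+O(|n|^{-J})
\end{equation*}
locally uniformly in $H^s$. The derivatives of the remainder of order at most four are $O(|n|^{-2q-1})$.
\end{lemma}

\begin{proof}
The ansatz $(\alpha,\beta)=\exp\bigl(inx-i\int_0^t(n^2+\sigma)\bigr)(\mathsf{a},\mathsf{b})$, with $\sigma$ independent of $x$, turns \eqref{linsys} into
\begin{align*}
\sigma\mathsf{a}+2in\,\mathsf{a}_x&=-i\mathsf{a}_t-\mathsf{a}_{xx}+V\mathsf{a}+Q\mathsf{b},\\
2n^2\mathsf{b}&=-i\mathsf{b}_t-\sigma\mathsf{b}+2in\,\mathsf{b}_x+\mathsf{b}_{xx}-V\mathsf{b}-\overline Q\mathsf{a}.
\end{align*}
Insert $\mathsf{a}=1+\sum_{j=1}^J\mathsf{a}_jn^{-j}$, $\mathsf{b}=\sum_{j=2}^{J+1}\mathsf{b}_jn^{-j}$ and $\sigma=\sum_{j<J}\sigma_jn^{-j}$, with each $\mathsf{a}_j$ of mean zero. At order $n^{-j}$, the mean of the first equation determines $\sigma_j$, its mean-zero part determines $\mathsf{a}_{j+1}$, and the second equation determines $\mathsf{b}_{j+2}$. Time derivatives are evaluated by NLS. By induction, $\mathsf{a}_j$ and $\mathsf{b}_j$ are continuous polynomial maps $H^{2j+l}\to H^l$ of $u$, for all $l\geq1$. Since $2J+5\leq s$, the residual is $O(|n|^{-J})$ in $H^1$. At the first two orders,
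\begin{equation*}
\sigma_0=\jb{V,1},\qquad2i\partial_x\mathsf{a}_1=V-\sigma_0,\qquad\sigma_1=\jb{(V-\sigma_0)\mathsf{a}_1,1}=i\jb{\partial_x(\mathsf{a}_1^2),1}=0.
\end{equation*}

Let $\kappa_n(u)$ be the $n$-th component of $D\B[u]$ applied to the pair $e^{inx}(\mathsf{a},\mathsf{b})$. This pair has $H^1$ norm $O(|n|)$, so $\kappa_n=1+O(|n|^{-1})$ by \Cref{birkhoff}(ii). In \eqref{conj}, the term $z_nD\omega_n[z]y$ is $O(|n|^{1-s})$. Hence, for large $|n|$,
\begin{equation*}
i\partial_t\log\kappa_n(u(t))=\omega_n-n^2-\sigma(u(t))+O(|n|^{-J}),
\end{equation*}
uniformly on the tori through a neighborhood of a given point of $H^s$. Average over a torus. The left side vanishes because the flow preserves Haar measure. This proves the expansion with
\begin{equation*}
\Omega_j(u)=\Re\int_\Theta\sigma_j\bigl(\B^{-1}(e^{i\theta}\B u)\bigr)\,d\theta,
\end{equation*}
which is analytic since the torus is compact and rotations are isometries.

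By \Cref{twist}, the remainder is locally bounded in $C^8$, uniformly in $n$. The last claim follows from $\|f\|_{C^4}\lesssim\|f\|_{C^0}^{1/2}\|f\|_{C^8}^{1/2}$ on line segments.
\end{proof}

The next computation recovers part of the sextic normal form in \cite{BFG}.

\begin{lemma}\label{indep}
At some point of $\OO\cap H^s$, the differentials $D\Omega_2,\dots,D\Omega_{2q}$ are linearly independent.
\end{lemma}

\begin{proof}
Let $z$ be small and supported in $S=\{1,\dots,2q-1\}$, let $u=\B^{-1}(z)$, and let $n\notin S$. Put $\alpha=\partial_{z_n}u$ and $\beta=\partial_{z_n}\overline u$. The frequencies are stationary in $z_n$ at $z_n=0$, so $e^{-i\omega_nt}(\alpha,\beta)$, evaluated at $e^{-i\omega t}z$, solves \eqref{linsys}. By \eqref{equiv}, with sums over $S$ and $\beta_{jl}$ symmetric,
\begin{equation*}
e^{-inx}\alpha=1+\sum\alpha_{jl}z_j\overline z_le^{i(j-l)x}+O(|z|^4),\qquad
e^{-inx}\beta=\sum\beta_{jl}\overline z_j\overline z_le^{-i(j+l)x}+O(|z|^4).
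\end{equation*}
The quadratic terms of \eqref{linsys} give
\begin{equation*}
\alpha_{jl}=\frac{-\mu}{(j-l)(n-l)}\quad(j\neq l),\qquad\beta_{jl}=\frac{-\mu}{2(n-j)(n-l)}.
\end{equation*}
Multiply the first equation of \eqref{linsys} by $e^{-inx}$ and average over $x$ and over the torus. Since $V-\sigma_0$ has mean zero in $x$,
\begin{equation*}
\omega_n-n^2-\sigma_0=2\mu\sum_{j\neq l}(\alpha_{jl}+\beta_{jl})I_jI_l+\mu\sum_l\beta_{ll}I_l^2+O(|I|^3)=-\frac12\sum_{l\in S}\frac{I_l^2}{(n-l)^2}+O(|I|^3),
\end{equation*}
where we used $\alpha_{jl}+\alpha_{lj}=-2\beta_{jl}$. Compare the Taylor coefficients of order at most four at $z=0$ with \Cref{wkb} as $n\to\infty$. This gives
\begin{equation*}
\Omega_j=-\frac{j-1}{2}\sum_{l\in S}l^{j-2}I_l^2+O(|I|^3),\qquad2\leq j\leq2q.
\end{equation*}
At the point where $I_l=\delta$ for all $l\in S$, we get $\partial_{I_l}\Omega_j=-\delta(j-1)l^{j-2}+O(\delta^2)$. This matrix is invertible for small $\delta>0$ by the Vandermonde determinant.
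\end{proof}

\subsection{Transversality}

Analyticity carries the non-degeneracy from small data to almost all data.

\begin{lemma}\label{generic}
For almost every $u_0\in\OO\cap H^s$, the operator $\mathsf{T}=-\mu\,\Id+\mathsf{C}$ is invertible on $\ell^2$, the differentials $D\Omega_2,\dots,D\Omega_{2q}$ are independent, and \eqref{NR1} holds.
\end{lemma}

\begin{proof}
Let $Z\subsetneq\OO\cap H^s$ coincide, near every point of $\OO\cap H^s$, with the zero set of a real-analytic function. We claim that $\PP(u_0\in Z)=0$. Pick a trigonometric polynomial $v\in\OO\setminus Z$, and let $R$ exceed its degree. If $v+P_{>R}u_0\in\OO\setminus Z$, then $Z$ meets the convex finite-dimensional set $\{u\in\OO:P_{>R}u=P_{>R}u_0\}$ in a proper analytic subset, which is Lebesgue-null. The variable $P_{\leq R}u_0$ has a density and is independent of $P_{>R}u_0$. Therefore
\begin{equation*}
\PP(u_0\in Z)\leq\PP(v+P_{>R}u_0\notin\OO\setminus Z)\longrightarrow0\qquad(R\to\infty).
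\end{equation*}

The claim applies to the set where $\mathsf{T}$ is not invertible. Indeed, this set omits $0$, and by compactness of $\mathsf{C}$ it is locally the zero set of a finite determinant. It also applies to the zero set of the Gram determinant of the $D\Omega_j$, by \Cref{indep}, and to each set $\{z_n=0\}$.

It remains to prove \eqref{NR1} for large $|n|$. Cover $\OO\cap H^1$ by countably many $H^1$-balls $O$ on which $D(\B-\mathcal{F}):H^1\to\hh^2$ is bounded. Fix all Fourier coefficients but the $n$-th. Then $z_n-\widehat u(n)$ is an $O(|n|^{-1})$-Lipschitz function of $\widehat u(n)$ in $O$. So the condition $|z_n|\leq\jb{n}^{-s-2}$ confines $\widehat u_0(n)$ to a set of diameter at most $4\jb{n}^{-s-2}$, which has probability $O(n^{-2})$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

The key point is that the next exponent is independent of $s$.

\begin{lemma}\label{gradient}
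Let $u_0$ be as in \Cref{generic} and let $m\geq2$. For all $\kk\neq0$ with $k_*=0$ and $\mathfrak{m}(\kk)=0$,
\begin{equation*}
\|D(\omega\cdot\kk)[u_0]\|_{(H^s)^*}\gtrsim_{u_0,m}W_m(\kk)^{-25}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $L=\max\{L_0,W(\kk)^{1/q}\}$, where $L_0\geq m$ is a large constant depending on $u_0$. Split $\kk=\kk'+\kk''$ with $\kk'=P_{\leq L}\kk$. Since $L^{\|\kk''\|_{\ell^1}}\leq W(\kk)\leq L^q$, we have $\|\kk''\|_{\ell^1}\leq q$.

Suppose first that $\kk'\neq0$. As $\mathsf{C}$ is compact and symmetric, $\|P_{>L}\mathsf{C}\|=\|\mathsf{C}P_{>L}\|\to0$. For $L_0$ large,
\begin{equation*}
\|P_{\leq L}\mathsf{T}\kk\|_{\ell^2}\geq\|\mathsf{T}\kk'\|_{\ell^2}-\|P_{>L}\mathsf{C}\|\bigl(\|\kk'\|_{\ell^2}+q\bigr)\gtrsim1.
\end{equation*}
Thus $|(\mathsf{T}\kk)_l|\gtrsim L^{-1}$ for some $|l|\leq L$. By \Cref{twist} and $\mathfrak{m}(\kk)=0$, we have $\partial_{I_l}(\omega\cdot\kk)=(\mathsf{T}\kk)_l$. The direction $D\B^{-1}[z](z_l\ee_l)$ has $H^s$ norm $O(\jb{l}^s|z_l|)$, and the derivative of $\omega\cdot\kk$ along it is $2|z_l|^2(\mathsf{T}\kk)_l$. By \eqref{NR1} and $2s+3\leq25q$,
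\begin{equation*}
\|D(\omega\cdot\kk)\|_{(H^s)^*}\gtrsim L^{-2s-3}\gtrsim W(\kk)^{-25}.
\end{equation*}

Suppose now that $\kk'=0$. Let $n_1,\dots,n_p$ be the support of $\kk$, where $p\leq q$ and $|n_1|>L_0$ is minimal. Put $M_j=\sum_nk_nn^{-j}$. Since $M_0=0$ and $\Omega_1=0$, \Cref{wkb} gives
\begin{equation*}
D(\omega\cdot\kk)=\sum_{j=2}^{2q}M_jD\Omega_j+O(|n_1|^{-2q-1}).
\end{equation*}
The polynomial $P(x)=x^2\prod_{i\geq2}(x-1/n_i)$ has bounded coefficients, and $|1/n_1-1/n_i|\geq1/(2n_1^2)$. Hence
\begin{equation*}
\max_{2\leq j\leq p+1}|M_j|\gtrsim\Bigl|\sum_nk_nP(1/n)\Bigr|\geq|P(1/n_1)|\gtrsim|n_1|^{-2p}.
\end{equation*}
The $D\Omega_j$ are independent, so for $L_0$ large we obtain $\|D(\omega\cdot\kk)\|_{(H^s)^*}\gtrsim|n_1|^{-2p}\geq W(\kk)^{-2}$.
\end{proof}

\begin{lemma}\label{sublevel}
Let $O$ be a ball in $H^1$, and let $F\in C^2(O;\R)$ have first and second derivatives bounded by $L\geq1$. For $u_0$ as in \eqref{random}, $0<\delta\leq1$ and $\eta>0$,
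\begin{equation*}
\PP\bigl(u_0\in O,\ |F(u_0)|\leq\eta,\ \|DF[u_0]\|_{(H^s)^*}\geq\delta\bigr)\lesssim\eta(L/\delta)^4.
\end{equation*}
\end{lemma}

\begin{proof}
On this event, $|\partial_eF|\geq c\delta\jb{j}^{s-1}$ for some $j$ and some $e\in\{e^{ijx},ie^{ijx}\}$, with $c>0$ absolute. Since $|\partial_eF|\leq L\jb{j}$, this forces $\jb{j}^{s-2}\lesssim L/\delta$.

Fix $j$ and $e$. A line in direction $e$ meets $O$ in a bounded interval, which we cut into $O(L/\delta)$ pieces of length at most $c\delta/(2L)$. Since $|\partial_e^2F|\leq L\jb{j}^2$, a piece containing a point with $|\partial_eF|\geq c\delta\jb{j}^{s-1}$ satisfies half that bound throughout. On such a piece, $\{|F|\leq\eta\}$ has length $O(\eta\delta^{-1}\jb{j}^{1-s})$. The density of $\widehat u_0(j)$ is $O(\jb{j}^{2s+2})$. By Fubini's theorem, the probability is at most a constant times
\begin{equation*}
\eta L\delta^{-2}\sum_{\jb{j}^{s-2}\lesssim L/\delta}\jb{j}^{s+3}\lesssim\eta(L/\delta)^4.\qedhere
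\end{equation*}
\end{proof}

\begin{proof}[Proof of \Cref{typical}]
Only \eqref{NR2} remains, and it is clear for multiples of $\ee_*$. Fix $m$, a rational $c\in(0,1)$, and one of countably many $H^1$-balls $O$ covering $\OO\cap H^1$ on which $(\omega_n-n^2)_n$ has two bounded derivatives in $\ell^\infty$. Consider the event that $u_0\in O$ and \Cref{gradient} holds with constant $c$. For each remaining $\kk$, apply \Cref{sublevel} to $F=\omega\cdot\kk$ with
\begin{equation*}
L\simeq W(\kk),\qquad\delta=cW(\kk)^{-25},\qquad\eta=\gamma W(\kk)^{-106}.
\end{equation*}
Within this event, the probability that $|\omega\cdot\kk|\leq\gamma W(\kk)^{-106}$ for some $\kk$ is at most $C\gamma\sum_\kk W(\kk)^{-2}$. Let $\gamma\to0$ and take the union over $m$, $c$ and $O$.
\end{proof}

\section{Approximate invariant tori}\label{lindstedt}

From now on $u_0\in\OO\cap H^s$ is non-resonant and $s\geq10^6$. Constants may depend on $u_0,s,a$, but not on $h$ or $t$. Set
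\begin{equation*}
d=3\tau+3=321,\qquad r=\Bigl\lfloor\frac{s}{20d}\Bigr\rfloor,\qquad\ell=\Bigl\lfloor\frac s8\Bigr\rfloor,
\end{equation*}
and denote the linearized lattice operator by
\begin{equation*}
\mathcal{H}_vw=-\Delta_{h,a(t)}w+\mu(2|v|^2w+v^2\overline w).
\end{equation*}

\begin{proposition}\label{approx}
For each $h\leq1$ there are real frequencies $\omega^h=\omega+\sum_{j=1}^rh^{2j}\nu_j$, with $\nu_j$ independent of $h$ and $|\nu_{j,n}|\lesssim\jb{n}^{s/2}$, and functions $v,v^\flat$ on $\R\times\T$, such that the following hold for all $t\in\R$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item We have $\|\mathcal{G}_a(t)v(t)-\B^{-1}(e^{-i\omega^ht}z)\|_{H^{s/2}}\lesssim h^2$ and
\begin{equation*}
\bigl\|i\partial_tv+\Delta_{h,a(t)}v-\mu|v|^2v\bigr\|_{L^\infty}+\|v(0)-\sinc(h\D/2)u_0\|_{L^\infty}\lesssim h^{2r}.
\end{equation*}
\item We have $\|v-v^\flat\|_{L^\infty}\lesssim h^{2r}$ and $\sum_k\jb{k}^\ell|\partial_t^j\widehat{v^\flat}(k,t)|\lesssim1$ for $0\leq j\leq\ell$.
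\item For every $t_1\in\R$ and $\phi\in H^s$ there is a function $y$ with $y(t_1)=\phi$ and
\begin{equation*}
\|y(t)\|_{L^\infty}+h^{-2r}\|i\partial_ty-\mathcal{H}_vy\|_{L^\infty}\lesssim\jb{t-t_1}\|\phi\|_{H^s}.
\end{equation*}
\end{enumerate}
\end{proposition}

\subsection{The linearized equation on the torus}

For a Banach space $X$ and $\beta\geq0$, let $\A^\beta(X)$ be the space of functions $F=\sum F_\kk e^{i\kk\cdot\theta}:\Theta\to X$ with
\begin{equation*}
\|F\|_\beta=\sum_\kk\|F_\kk\|\,W(\kk)^\beta<\infty,
\end{equation*}
where $X$ is complexified if necessary. These spaces are stable under bounded bilinear products. Let $\A_1^\beta$ consist of the scalar functions whose Fourier support lies in $\{\mathfrak{m}(\kk)=1\}$. Write $u_\theta=\B^{-1}(e^{i\theta}z)$.

\begin{lemma}\label{decay}
If $G$ is real-analytic near the torus $\{e^{i\theta}z\}$ in $\hh^1$, with values in $X$, then $G(e^{i\theta}z)\in\A^{s-3}(X)$ for all sufficiently large $m$.
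\end{lemma}

\begin{proof}
The map $G$ has a bounded holomorphic extension to a uniform complex neighborhood of the compact torus. If $|\Im\theta_n|\leq(s-1)\log W(\ee_n)$, the squared distance from $(e^{i\theta}z,e^{-i\theta}\overline z)$ to the torus is at most
\begin{equation*}
2\sum_n\jb{n}^2|z_n|^2\bigl(W(\ee_n)^{s-1}-1\bigr)^2.
\end{equation*}
This tends to zero as $m\to\infty$, since $z\in\hh^s$. Shifting the contours in the finitely many variables with $k_n\neq0$ bounds the $\kk$-th Fourier coefficient by $CW(\kk)^{1-s}$. Now use \eqref{weight}.
\end{proof}

Fix $m$ so that $A(\theta_*)$, $u_\theta$, $D\B[u_\theta]$, $D\B^{-1}[e^{i\theta}z]$ and $D\omega[e^{i\theta}z]$ all lie in $\A^{s-3}$. Here the values are measured using $H^1$, $\hh^1$ and $\ell^\infty$.

A function $F\in\A_1^\beta$ defines a family of functions on $\T$ by
\begin{equation*}
F[\theta](x)=\sum_\kk F_\kk e^{i\kk\cdot\theta}e^{i\mathfrak{p}(\kk)x}.
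\end{equation*}
By \eqref{weight}, this family is bounded in $H^\beta$ and belongs to $\A^{\beta-1}(H^1)$. It is \emph{covariant}: the shift $\theta_n\mapsto\theta_n+\alpha+nx$, $n\in\Z$, multiplies it by $e^{i\alpha}$ and translates it by $x$. Conversely, a covariant family has this form, with $F$ its value at $x=0$. By \eqref{equiv}, $u_\theta=U_0[\theta]$ with $U_0\in\A_1^{s-3}$.

Let $\D$ and $\D_\nu$ act on functions on $\Theta$ as the multipliers $\mathfrak{p}(\kk)$ and $\nu\cdot\kk$. Then $i\partial_tF[\theta-\nu t]=(\D_\nu F)[\theta-\nu t]$. Hence $-\D_\omega U_0+\D^2U_0+\mu|U_0|^2U_0=0$, and the linearized operator is
\begin{equation*}
\mathcal{L}Y=-\D_\omega Y+\D^2Y+\mu(2|U_0|^2Y+U_0^2\overline Y).
\end{equation*}

We say that $F$ has \emph{loss} $\lambda$ if $F\in\A_1^{s-\lambda}$. A real sequence $\nu$ with $\nu_*=0$ has loss $\lambda$ if $|\nu|_\lambda:=\sup_n\jb{n}^{-\lambda}|\nu_n|<\infty$. By \eqref{weight}, the loss of $\D_\nu F$ is at most the sum of the two losses.

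\begin{lemma}\label{solve}
Let $\lambda$ be an integer with $3\leq\lambda\leq s/2-d$. Let $\theta^0\in\Theta$, $\phi\in H^{s-\lambda}$, and let $F$ have loss $\lambda$ and satisfy
\begin{equation}\label{solv}
\Re\int_\Theta F\,\overline{\partial_{\theta_n}U_0}\,d\theta=0,\qquad n\in\Z.
\end{equation}
Then there are $Y$ and $\nu$ of loss $\lambda+d$ with $\mathcal{L}Y-\D_\nu U_0=F$ and $Y[\theta^0]=\phi$. Uniformly in $\theta^0$,
\begin{equation*}
\|Y\|_{s-\lambda-d}+|\nu|_{\lambda+d}\lesssim\|F\|_{s-\lambda}+\|\phi\|_{H^{s-\lambda}}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\beta=s-\lambda$, and set
\begin{equation*}
y(\theta)=D\B[u_\theta]Y[\theta],\qquad f(\theta)=-iD\B[u_\theta](iF[\theta])\in\A^{\beta-1}(\hh^1).
\end{equation*}
The chain rule gives $D\B[u_\theta](i\D_\nu U_0[\theta])=i\nu e^{i\theta}z$, first for finitely supported $\nu$ and then by a limit. By \eqref{conj}, the equation becomes
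\begin{equation}\label{homol}
(\omega_n-\D_\omega)y_n+e^{i\theta_n}z_n\bigl(D\omega_n[e^{i\theta}z]y-\nu_n\bigr)=f_n.
\end{equation}
By \eqref{equiv}, covariance of $Y$ means that $y_n$ has Fourier support in $\{\mathfrak{m}(\kk)=1,\ \mathfrak{p}(\kk)=n\}$. The function $f_n$ has this support. We construct $y=y'+y''+y'''$ with the same property.

Let $c_n$ be the coefficient of $e^{i\theta_n}$ in $f_n$. Since $\B$ is symplectic,
\begin{equation*}
\Im(c_n\overline z_n)=\int_\Theta\Im\jb{iF[\theta],\partial_{\theta_n}u_\theta}\,d\theta=0
\end{equation*}
by \eqref{solv}. Thus $c_n/z_n$ is real. Also $|c_n|\lesssim\jb{n}^{-\beta}\|F\|_\beta$, so $(c_n/z_n)_n$ has loss $\lambda+2$ by \eqref{NR1}.

Solve $(\omega_n-\D_\omega)y_n'=f_n-c_ne^{i\theta_n}$ by Fourier series. The divisors are $\omega\cdot(\ee_n-\kk)$ with $n=\mathfrak{p}(\kk)$, and $W(\ee_n-\kk)\lesssim W(\kk)^2$ by \eqref{weight}. By \eqref{NR2}, $y'\in\A^{\beta-1-2\tau}(\hh^1)$.

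The function $b=D\omega[e^{i\theta}z]y'\in\A^{\beta-1-2\tau}(\ell^\infty)$ is real and has Fourier support in $\{\mathfrak{m}=\mathfrak{p}=0\}$. Let $b^0\in\ell^\infty$ be its mean. By \eqref{NR2} there is a real $\psi\in\A^{\beta-1-3\tau}(\ell^\infty)$ with $i\D_\omega\psi=b-b^0$. Put $y_n''=i\psi_ne^{i\theta_n}z_n$. This vector is tangent to the torus, so $D\omega[e^{i\theta}z]y''=0$, and
\begin{equation*}
(\omega_n-\D_\omega)y_n''=-e^{i\theta_n}z_n(b_n-b_n^0).
\end{equation*}

Finally, let $y'''=e^{i\theta}\zeta$ with $\zeta$ constant. Rotation invariance gives $D\omega[e^{i\theta}z]y'''=D\omega[z]\zeta$. Therefore \eqref{homol} holds with
\begin{equation}\label{nu}
\nu_n=b_n^0+D\omega_n[z]\zeta-c_n/z_n.
\end{equation}
Let $Y'\in\A_1^{\beta-1-3\tau}$ correspond to $y'+y''$. The condition $Y[\theta^0]=\phi$ is met by
\begin{equation*}
\zeta=e^{-i\theta^0}D\B[u_{\theta^0}](\phi-Y'[\theta^0])\in\hh^{\beta-1-3\tau}.
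\end{equation*}
By the Cauchy--Schwarz inequality, $y'''\in\A^{\beta-3-3\tau}(\hh^1)$. Each step is bounded uniformly in $\theta^0$.
\end{proof}

\subsection{Proof of Proposition~\ref{approx}}

\begin{proof}[Proof of \textnormal{(i)}]
Let $\epsilon=h^2$. The gauge $\mathcal{G}_a(t)$ commutes with the nonlinearity and replaces the symbol $\varpi_h(k,t)$ by
\begin{equation}\label{taylor}
k^2+\varpi_h(k,t)-(k-a(t))^2=k^2+\sum_{j=1}^r\epsilon^j\frac{2(-1)^j}{(2j+2)!}(k-a(t))^{2j+2}+O\bigl(\epsilon^{r+1}\jb{k}^{2r+4}\bigr),
\end{equation}
uniformly in $k\in\Z$. Accordingly, put $p_j=\frac{2(-1)^j}{(2j+2)!}(\D-A(\theta_*))^{2j+2}$ and
\begin{equation*}
\mathcal{R}(U,\omega')=-\D_{\omega'}U+\D^2U+\sum_{j=1}^r\epsilon^jp_jU+\mu|U|^2U.
\end{equation*}
For real $\omega'$, the linear part is symmetric on $L^2(\Theta)$ and commutes with $\partial_{\theta_n}$ for $n\in\Z$. Hence
\begin{equation}\label{noether}
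\Re\int_\Theta\mathcal{R}(U,\omega')\,\overline{\partial_{\theta_n}U}\,d\theta=0.
\end{equation}

Write $\sinc(h\D/2)=\sum_{j\geq0}\epsilon^j\varsigma_j\D^{2j}$. We seek $U^h=\sum_{j=0}^r\epsilon^jU_j$ and $\omega^h=\omega+\sum_{j=1}^r\epsilon^j\nu_j$ with $\mathcal{R}(U^h,\omega^h)=O(\epsilon^{r+1})$ and $U_j[0]=\varsigma_j\D^{2j}u_0$. The equation at order $j\geq1$ is $\mathcal{L}U_j-\D_{\nu_j}U_0=F_j$, where
\begin{equation*}
F_j=\sum_{i=1}^{j-1}\D_{\nu_i}U_{j-i}-\sum_{i=1}^jp_iU_{j-i}-\mu\sum_{\substack{i_1+i_2+i_3=j\\i_1,i_2,i_3<j}}U_{i_1}\overline U_{i_2}U_{i_3}.
\end{equation*}
Suppose that $U_i$ and $\nu_i$ have been found for $1\leq i<j$, with loss $(3i-1)d$. Then $F_j$ has loss $(3j-2)d$. The sums truncated at order $j-1$ have residual $-\epsilon^jF_j+O(\epsilon^{j+1})$, so the coefficient of $\epsilon^j$ in \eqref{noether} is condition \eqref{solv} for $F_j$. \Cref{solve} with $\theta^0=0$ yields $U_j$ and $\nu_j$ of loss $(3j-1)d$, which closes the induction.

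The residual $\mathcal{R}^h=\mathcal{R}(U^h,\omega^h)$ is a polynomial in $\epsilon$, divisible by $\epsilon^{r+1}$, whose coefficients have loss at most $6rd\leq s/2$. Since $\omega^h_*=\omega_*$, the function
\begin{equation*}
v(t)=\mathcal{G}_a(t)^{-1}U^h[-\omega^ht]
\end{equation*}
satisfies (i), by \eqref{taylor} and Taylor's formula for $\sinc$.
\end{proof}

\begin{proof}[Proof of \textnormal{(ii)}]
Define $v^\flat$ in the same way, keeping only the modes of $U^h$ with $W(\kk)\leq\epsilon^{-1/(3d)}$. Since $U^h$ is bounded in $\A_1^{s/2}$, the discarded part is $O(\epsilon^{s/(6d)})=O(\epsilon^r)$. On the retained modes,
\begin{equation*}
|\omega^h\cdot\kk|\lesssim W(\kk)^2+\sum_{j=1}^r\bigl(\epsilon W(\kk)^{3d}\bigr)^j\lesssim W(\kk)^2.
\end{equation*}
The phase of the gauge has time derivatives of size $O(\jb{\mathfrak{p}(\kk)})$. So each time derivative costs at most $W(\kk)^2$, and (ii) follows from $3\ell\leq s/2$.
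\end{proof}

\begin{proof}[Proof of \textnormal{(iii)}]
Let $\theta^0=-\omega^ht_1$, and let $\mathcal{L}^h$ be the derivative of $\mathcal{R}$ in $U$ at $(U^h,\omega^h)$. We seek $Y=\sum_{j=0}^r\epsilon^jY_j$ and $\eta=\sum_{j=0}^r\epsilon^j\eta_j$ with
\begin{equation*}
\mathcal{L}^hY-\D_\eta U^h=O(\epsilon^{r+1}),\qquad Y_0[\theta^0]=\mathcal{G}_a(t_1)\phi,\qquad Y_j[\theta^0]=0\quad(j\geq1).
\end{equation*}
Here $\theta^0$ is held fixed in the expansion. Order $j$ reads $\mathcal{L}Y_j-\D_{\eta_j}U_0=G_j$. We have $G_0=0$, and $G_j$ is a linear combination of the terms $\D_{\nu_i}Y_{j-i}$, $\D_{\eta_{j-i}}U_i$ and $p_iY_{j-i}$ with $1\leq i\leq j$, and of cubic terms that are linear in some $Y_i$ with $i<j$.

If $Y_i$ and $\eta_i$ have loss $(3i+2)d$ for $i<j$, then $G_j$ has loss $(3j+1)d$. Differentiating \eqref{noether} in the direction $(Y,\eta)$ gives
\begin{equation*}
\Re\int_\Theta(\mathcal{L}^hY-\D_\eta U^h)\,\overline{\partial_{\theta_n}U^h}\,d\theta=-\Re\int_\Theta\mathcal{R}^h\,\overline{\partial_{\theta_n}Y}\,d\theta=O(\epsilon^{r+1}).
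\end{equation*}
Applied to the truncated sums, this gives \eqref{solv} for $G_j$. \Cref{solve} provides $Y_j$ and $\eta_j$ of loss $(3j+2)d$, with norms $O(\|\phi\|_{H^s})$ uniformly in $\theta^0$.

Since $\eta_*=0$, the derivation $i\D_\eta$ commutes with $A(\theta_*)$, and so $\mathcal{L}^h(i\D_\eta U^h)=i\D_\eta\mathcal{R}^h$. Set
\begin{equation*}
y(t)=\mathcal{G}_a(t)^{-1}\bigl(Y-(t-t_1)\,i\D_\eta U^h\bigr)[-\omega^ht].
\end{equation*}
Then $y(t_1)=\phi$. Up to the remainder in \eqref{taylor}, $\mathcal{G}_a(t)(\mathcal{H}_vy-i\partial_ty)$ equals
\begin{equation*}
\bigl(\mathcal{L}^hY-\D_\eta U^h-(t-t_1)\,i\D_\eta\mathcal{R}^h\bigr)[-\omega^ht].
\end{equation*}
This expression is divisible by $\epsilon^{r+1}$, and all losses involved are at most $(9r+2)d\leq s/2$. This proves (iii).
\end{proof}

\section{Adiabatic decoupling of the high lattice modes}\label{high}

The constant in \Cref{approx}(iii) grows with the frequency of $\phi$, so that statement is useful only for low modes. For the others we show that the total mass is almost conserved. Norms without subscripts are $L^2(\T_h)$ norms or operator norms.

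\begin{proposition}\label{adiabatic}
Let $i\partial_tw=\mathcal{H}_{v^\flat}w+E$ on $[0,t_1]\times\T_h$, and let $X=\sup_{[0,t_1]}\|w\|$. For all sufficiently large $K$, uniformly in $h$,
\begin{equation*}
\|P_{>2K}w(t_1)\|^2\lesssim\|w(0)\|^2+(K^{-2}+t_1K^{-\ell})X^2+X\int_0^{t_1}\|E\|\,dt.
\end{equation*}
\end{proposition}

\begin{proof}
We first remove the time dependence of the dispersion. Let $\varpi^0(k)$ be the mean of $\varpi_h(k,t)$ over a period. By the addition formula for the cosine,
\begin{equation*}
\chi_k(t):=\int_0^t\bigl(\varpi_h(k,t')-\varpi^0(k)\bigr)dt'=\chi^{\mathrm e}(t)\cos hk+\chi^{\mathrm o}(t)\frac{\sin hk}{h},
\end{equation*}
where $\chi^{\mathrm e}$ and $\chi^{\mathrm o}$ are periodic, with all derivatives bounded uniformly in $h$. Put $\widetilde w_k=e^{i\chi_k}\widehat w(k)$, $V=2\mu|v^\flat|^2$ and $Q=\mu(v^\flat)^2$. Then
\begin{equation*}
i\partial_t\widetilde w_k=\varpi^0(k)\widetilde w_k+\sum_{p\in\Z}\Bigl(\widehat V(p)e^{i(\chi_k-\chi_{k-p})}\widetilde w_{k-p}+\widehat Q(p)e^{i(\chi_k+\chi_{p-k})}\overline{\widetilde w_{p-k}}\Bigr)+e^{i\chi_k}\widehat E(k).
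\end{equation*}
Both phases in the sum, and their time derivatives, are $O(\jb{p})$ uniformly in $k$ and $h$. Hence $\mathbf{w}=(\widetilde w,\overline{\widetilde w})$ solves
\begin{equation*}
i\partial_t\mathbf{w}=L(t)\mathbf{w}+O(\|E\|),\qquad L=\Lambda+B(t),\qquad\Lambda=\mathrm{diag}(\varpi^0,-\varpi^0),
\end{equation*}
with $\|B\|_{C^\ell_t}\lesssim1$ by \Cref{approx}(ii). The matrix coming from $V$ is Hermitian and the one coming from $Q$ is symmetric. Thus $L\Sigma=\Sigma L^*$, where $\Sigma=\mathrm{diag}(\Id,-\Id)$.

Next we find a spectral gap. On $\T_h^*$ we have $\sqrt{\varpi_h(k,t)}\geq\frac2\pi|k|-\|a\|_{L^\infty}$. For large $K$, the condition $\varpi^0(k)\leq K^2$ therefore implies $|k|\leq2K$. So $[0,K^2]$ contains an open interval of length $K/5$ that is free of eigenvalues of $\Lambda$. Split the space into block $1$ above this gap and block $2$ below it. Block $1$ contains all $\widetilde w_k$ with $|k|>2K$, and $\Sigma=\Id$ on it. The map $R\mapsto\Lambda_1R-R\Lambda_2$ has the inverse $Z\mapsto\int_0^\infty e^{-\sigma\Lambda_1}Ze^{\sigma\Lambda_2}d\sigma$, whose norm is at most $5/K$.

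Starting from $R_0=0$, define operators from block $2$ to block $1$ by
\begin{equation*}
\Lambda_1R_{j+1}-R_{j+1}\Lambda_2=\mathcal{N}(R_j),\qquad\mathcal{N}(R)=i\partial_tR+B_{12}+RB_{22}-B_{11}R-RB_{21}R.
\end{equation*}
By induction, $\|R_{j+1}-R_j\|_{C_t^{\ell-j}}\lesssim K^{-j-1}$ for $j<\ell$. Let $R=R_\ell=O(K^{-1})$, $S=(\Id\ \ R)$ and $\widetilde L=L_{11}+RL_{21}$. Then
\begin{equation*}
i\partial_tS+SL-\widetilde LS=\bigl(0\ \ \ \mathcal{N}(R_\ell)-\mathcal{N}(R_{\ell-1})\bigr)=O(K^{-\ell}).
\end{equation*}
Consequently, $\xi=S\mathbf{w}$ and $G=S\Sigma S^*=\Id+O(K^{-2})$ satisfy
\begin{equation*}
i\partial_t\xi=\widetilde L\xi+O(K^{-\ell}X+\|E\|),\qquad i\partial_tG=\widetilde LG-G\widetilde L^*+O(K^{-\ell}),
\end{equation*}
where the second identity uses $L\Sigma=\Sigma L^*$. The terms containing $\widetilde L$ cancel in the derivative of $\jb{G^{-1}\xi,\xi}$, which leaves
\begin{equation*}
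\bigl|\partial_t\jb{G^{-1}\xi,\xi}\bigr|\lesssim K^{-\ell}X^2+X\|E\|.
\end{equation*}
Integrate, and use that $\xi$ differs from the first block of $\mathbf{w}$ by $O(K^{-1}X)$.
\end{proof}

\section{Proof of the main result}\label{proofmain}

We first show that the lattice solution follows the approximate solution $v$.

\begin{proposition}\label{stability}
For all sufficiently small $h$, we have $\|u_h(t)-v(t)|_{\T_h}\|\leq h^r$ for $|t|\leq T:=h^{-r/50}$.
\end{proposition}

\begin{proof}
We treat $t\geq0$; negative times are identical. Let $w=u_h-v|_{\T_h}$ and $K=h^{-r/(4s)}$. Then $K\to\infty$, $2K<M$ for small $h$, and
\begin{equation*}
K^sT^2\leq h^{-r/3},\qquad TK^{-\ell}\leq h^{r/40-r/50}\to0.
\end{equation*}
By \Cref{approx}(i), $\|w(0)\|\lesssim h^{2r}$. Suppose that $X:=\sup_{[0,T_1]}\|w\|\leq h^r$ for some $T_1\leq T$. Since $\|w\|_{L^\infty}\lesssim h^{-1/2}\|w\|$, on $[0,T_1]$ we have
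\begin{equation*}
\|i\partial_tw-\mathcal{H}_vw\|+\|i\partial_tw-\mathcal{H}_{v^\flat}w\|\lesssim h^{2r}+h^{r-1}X.
\end{equation*}

Fix $t_1\leq T_1$ and a trigonometric polynomial $\phi$ of degree at most $2K$ with $\|\phi\|_{L^2}=1$. Restrict the function $y$ of \Cref{approx}(iii) to $\T_h$. The operator $\mathcal{H}_v$ is symmetric for $\Re\jb{\cdot,\cdot}$, so only the residuals of $w$ and $y$ contribute to $\partial_t\Im\jb{w,y}$. Integrating over $[0,t_1]$ and taking the supremum over $\phi$ gives
\begin{equation*}
\|P_{\leq2K}w(t_1)\|\lesssim K^sT^2(h^{2r}+h^{r-1}X)\lesssim h^{5r/3}+o(1)X.
\end{equation*}
By \Cref{adiabatic},
\begin{equation*}
\|P_{>2K}w(t_1)\|^2\lesssim h^{4r}+o(1)X^2+Th^{2r}X\lesssim h^{10r/3}+o(1)X^2.
\end{equation*}
Here $o(1)\to0$ as $h\to0$, uniformly in $t_1$ and $T_1$. Thus $X\lesssim h^{5r/3}$, which improves the assumed bound for small $h$. The claim follows by continuity.
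\end{proof}

\begin{proof}[Proof of \eqref{main1} and \eqref{main2}]
Take $C_0=10^6$, so that $N+2\leq r/50$. By \Cref{typical}, we may assume that $u_0$ is non-resonant. For $|t|\leq T$, \Cref{stability} and \eqref{alias} give
\begin{equation*}
\|\mathcal{S}_hu_h(t)-v(t)\|_{H^N}\lesssim h^{r-N}+h^{s/2-N}\lesssim h^2.
\end{equation*}
Together with \Cref{approx}(i), this proves \eqref{main1} on the larger interval $|t|\leq T$.

The map $\B^{-1}$ is Lipschitz on the compact torus in $\hh^N$. Comparing with \eqref{exact}, we obtain for $|t|\leq T$
\begin{equation*}
\|e_h(t)\|_{H^N}\lesssim h^2+|t|\,\|(\omega^h-\omega)z\|_{\hh^N}\lesssim h^2\jb{t}.
\end{equation*}
For $|t|\geq T\geq h^{-N-2}$, conservation of the lattice mass and \eqref{exact} give $\|e_h(t)\|_{H^N}\lesssim h^{-N}\leq h^2|t|$.
\end{proof}

\section{Sharpness of the error growth}\label{sharp}

The lower bound reduces to showing that the first frequency correction does not vanish.

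\begin{lemma}\label{shift}
If $u_0$ is non-resonant and $u_0\notin H^{s+1}$, then $\nu_1\neq0$.
\end{lemma}

\begin{proof}
The sequence $\nu_1$ is given by \eqref{nu} with $F=F_1=\frac1{12}(\D-A)^4U_0$. By \Cref{birkhoff}(ii), $\mathcal{F}u_\theta-e^{i\theta}z$ is bounded in $\hh^{s+1}$, and $D\B[u_\theta]-\mathcal{F}:H^{s-4}\to\hh^{s-3}$ is bounded uniformly in $\theta$. In the notation of \Cref{solve}, it follows that the sequence
\begin{equation*}
f_n(\theta)-\tfrac1{12}(n-A(\theta_*))^4e^{i\theta_n}z_n
\end{equation*}
is bounded in $\hh^{s-3}$. Multiplying by $e^{-i\theta_n}$ and averaging gives $(c_n-\frac1{12}n^4z_n)_n\in\hh^{s-3}$. If $\nu_1=0$, then \eqref{nu} gives $|c_n|\lesssim|z_n|$. Hence $z\in\hh^{s+1}$, and $u_0\in H^{s+1}$ by \Cref{birkhoff}(ii).
\end{proof}

\begin{proof}[Proof of \eqref{main3}]
For data \eqref{random}, the condition $u_0\in H^{s+1}$ forces $g_n+\jb{n}^{s+1}\widehat f(n)\to0$. This has probability zero, because the $g_n$ are independent and have a common bounded density. By \Cref{shift}, for almost every $u_0$ there is an index $n$ with $\nu_{1,n}\neq0$, and $z_n\neq0$ by \eqref{NR1}. The map $\B$ is Lipschitz on the torus in $L^2$, so \eqref{exact} and the bound \eqref{main1} on $|t|\leq T$ imply
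\begin{equation*}
\|e_h(t)\|_{L^2}\geq c|z_n|\,\Bigl|\sin\Bigl(\frac t2\bigl(h^2\nu_{1,n}+O(h^4)\bigr)\Bigr)\Bigr|-C'h^2.
\end{equation*}
For $C$ large, this is at least $C^{-1}h^2|t|$ when $C\leq|t|\leq C^{-1}h^{-2}$. The proof of \Cref{main} is complete.
\end{proof}

\section{Conclusion}

For typical regular data, the only effect of discretization that accumulates over times $h^{-N}$ is a shift of the NLS frequencies. The shift has order $h^2$, which fixes the lifetime of the continuum limit at $h^{-2}$, while the lattice solution remains near the invariant torus for much longer. The argument does not cover the exceptional null set, which contains the finite-gap data, nor general bounded twists. Focusing data of large mass would require versions of \Cref{birkhoff}(ii), \Cref{twist} and \Cref{generic} in the local charts of \cite{KT}. We also do not know whether typical lattice solutions stay near their tori for all time.

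\end{document}
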